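# A short proof of the speed criterion for one-dimensional excited random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a cookie random walk on $\mathbb Z$ with total drift $\delta$ per site has a speed, is transient when $\delta>1$, and has positive speed exactly when $\delta>2$. This contains the theorems of Mountford, Pimentel and Valle and their sharp form due to Basdevant and Singh. Both directions of the speed criterion, including the critical case, follow from one second-moment identity.

## 1. Introduction

Fix $M\ge1$ and $p_1,\dots,p_M\in[\frac12,1)$, and put $p_i=\frac12$ for $i>M$. The *excited* (or *cookie*) random walk $(X_t)_{t\ge0}$ starts at $0$. On its $i$-th visit to a site, it steps right with probability $p_i$ and left otherwise. Let

$$\delta=\sum_{i=1}^M(2p_i-1).$$

**Theorem.** *There is a constant $v\ge0$ such that $X_t/t\to v$ almost surely, and $v>0$ if and only if $\delta>2$. If $\delta>1$, then $X_t\to+\infty$ almost surely.*

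### Previous results

Excited random walk was introduced by Benjamini and Wilson [2]. Zerner [14] introduced the model with several cookies per site. He proved that the speed exists and that the walk is transient if and only if $\delta>1$.

Mountford, Pimentel and Valle [12] studied the case $p_1=\dots=p_M=p$, where $\delta=M(2p-1)$. Using a multiscale induction, hitting estimates and a coupling, they proved:

1. For every $p\in(\frac12,1)$, the speed is positive for all $M>M_0(p)$.
2. If $1<M(2p-1)<2$, the walk is transient with speed zero.
3. There are $C_0>1$ and $\epsilon_0\in(0,\frac12)$ such that the speed is positive whenever $p\le\frac12+\epsilon_0$ and $M(2p-1)\ge C_0$.

The Theorem contains all three statements, with $M_0(p)=2/(2p-1)$, any $C_0>2$ and any $\epsilon_0\in(0,\frac12)$. The hypothesis of statement 2 forces $\frac12<p<1$, so no case is lost.

The sharp criterion $\delta>2$ is due to Basdevant and Singh [1]. Following Kesten, Kozlov and Spitzer [5], they encode the edge crossings of the walk as a branching process with migration. The difficulty is then to decide when the stationary law of this process has finite mean. I know of three ways in which this has been done.

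- **Generating functions.** Basdevant and Singh start from Zerner's theorems and derive a functional equation for the stationary generating function. They find its asymptotics at $1$ separately for $\delta<2$, $\delta=2$ and $\delta>2$, and must rule out degenerate expansions. Carper [3] recently applied this method to a related walk.
- **Limit theorems for branching processes.** Kosygina and Zerner [8] treat i.i.d. cookies of both signs. They combine a renewal structure with limit theorems quoted from the literature on critical branching processes with migration.
- **Diffusion approximation.** Kosygina and Mountford [7] prove tail estimates that imply the criterion, by comparison with a squared Bessel process. See also [9].

### What is new

The Theorem is known, and the contribution is its proof. The asymptotic analysis in the approaches above is replaced by the Lemma in Section 2, which is proved by expanding a square.

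The Lemma says that the test function $(u-a)_+^2$ has drift $2(2-\delta)(u-a)_+$ plus a bounded remainder. The remainder is *strictly positive at every state*, including the small states where the transition law is complicated. Boundedness gives positive speed for $\delta>2$. Positivity gives zero speed for $\delta\le2$, with no separate argument at $\delta=2$.

The proof uses no generating functions, tail estimates, renewal structure or Markov chain theory. It also uses no earlier result on excited walks or branching processes: transience and the existence of the speed are proved here too. Beyond elementary probability, the only input is Birkhoff's ergodic theorem for functions of an i.i.d. sequence. The earlier methods give finer information, such as tail exponents and limit laws, which this one does not.

Several ingredients are borrowed, and are proved again below. The crossing recursion, the mean in (1) and the formula for $v$ are from [1, 5]. Step 1 is a version of Zerner's observation [14] that the walk consumes on average at most one unit of drift per site. Test functions are a classical tool for studying stationary moments; see Tweedie [13] and Korshunov [6]. They have been applied to branching processes with migration in [4], and to the transience of cookie walks in [10]. Building a stationary sequence by monotone backward iteration goes back to Loynes [11].

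## 2. A computation at one site

Consider a sequence of independent arrows, the $i$-th pointing right with probability $p_i$ and left otherwise. For integers $u\ge1$, define

$$G(u)=1+\#\{\text{left arrows before the $u$-th right arrow}\},\qquad s(u)=\mathbb E\big[(G(u)-u)^2\big].$$

The random map $G$ is nondecreasing. Each $G(u)$ is an unbounded random variable, because every $p_i<1$.

Write $G(u)=1+g_1+\dots+g_u$, where $g_j$ is the length of the run of left arrows just before the $j$-th right arrow. Since every $p_i\ge\frac12$, we have $\mathbb P(g_j\ge k)\le2^{-k}$. So $g_j$ has finite variance and mean at most $1$. All arrows after the $M$-th right arrow are fair. Hence $g_{M+1},g_{M+2},\dots$ are independent geometric variables with mean $1$ and variance $2$, and they are independent of $G(M)$.

Let $H$ be the number of left arrows among the first $M$ arrows. After these $M$ arrows, $H$ more right arrows are needed to reach the $M$-th right arrow, and each is preceded on average by one further left arrow. Thus

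$$\mathbb E\,G(M)=1+2\,\mathbb EH=1+2\sum_{i=1}^M(1-p_i)=1+M-\delta.$$

It follows that

$$\mathbb E\,G(u)-u\le1\quad(u\ge1),\qquad\qquad \mathbb E\,G(u)-u=1-\delta\quad(u\ge M),\tag{1}$$

and

$$s(u)=s(a)+2(u-a)\qquad(u\ge a\ge M).\tag{2}$$

In particular, there is a constant $C$ with $s(u)\le Cu$ for all $u\ge1$.

Write $y_+=\max(y,0)$. For integers $a\ge M$, put

$$f_a(u)=(u-a)_+^2,\qquad \Delta_a(u)=\mathbb E f_a(G(u))-f_a(u).$$

**Lemma.** *For all integers $a\ge M$ and $u\ge1$,*

$$\Delta_a(u)=2(2-\delta)(u-a)_++r_a(u),\qquad\text{where}\quad 0<r_a(u)\le C\min(u,a).$$

*Proof.* Define $r_a(u)$ by this identity. For $u\le a$,

$$r_a(u)=\mathbb E\big[(G(u)-a)_+^2\big].$$

This is positive because $G(u)$ is unbounded, and it is at most $s(u)\le Cu$.

For $u\ge a$, expand the square and use (1) and (2):

$$\begin{aligned}\mathbb E\big[(G(u)-a)^2\big]&=(u-a)^2+2(1-\delta)(u-a)+s(u)\\&=f_a(u)+2(2-\delta)(u-a)+s(a).\end{aligned}$$

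Since $f_a(y)=(y-a)^2-(a-y)_+^2$, this gives

$$r_a(u)=s(a)-\mathbb E\big[(a-G(u))_+^2\big].$$

The right side is at most $s(a)\le Ca$. It is nondecreasing in $u$ because $G$ is, so $r_a(u)\ge r_a(a)>0$. $\square$

## 3. Proof of the Theorem

Let $T_n$ be the first time the walk hits $n\ge0$. Each step goes right with conditional probability at least $\frac12$, so the walk can be coupled to stay above a simple symmetric random walk. Therefore, almost surely,

$$T_n<\infty\ \text{ for all }n\ge0,\qquad \liminf_{t\to\infty}X_t/t\ge0.\tag{3}$$

Construct the walk by placing an independent copy of the arrow sequence at each site $x$. On its $i$-th visit to $x$, the walk follows the $i$-th arrow there. Let $G_x$ be the copy of $G$ defined by the arrows at $x$.

For $0\le x<n$, let $R_x^n$ be the number of steps from $x$ to $x+1$ completed by time $T_n$. The number of steps from $x+1$ to $x$ by that time is $R_x^n-1$, and $R^n_{n-1}=1$.

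For $0<x<n$, the last departure from $x$ before $T_n$ is to the right. So the arrows used at $x$ are exactly those up to and including the $R_x^n$-th right arrow. Counting the left arrows among them gives $R_{x-1}^n=G_x(R_x^n)$. Hence

$$R_x^n=G_{x+1}\circ G_{x+2}\circ\dots\circ G_{n-1}(1)\qquad(0\le x<n),\tag{4}$$

where an empty composition is the identity.

As $n\to\infty$, $R_x^n$ increases to the total number $R_x\le\infty$ of steps from $x$ to $x+1$. By (4), each of the sequences $(R_x)_{x\ge0}$ and $(R_x^{x+k})_{x\ge0}$, for fixed $k\ge1$, is obtained by applying a fixed function to the shifts of the i.i.d. sequence $(G_x)$. These sequences are therefore stationary and ergodic.

Put $U_n=R_0^n$ and $U=R_0$, and take $G$ independent of all the $G_x$. Then (4) gives

$$U_1=1,\qquad U_n\uparrow U,\qquad U_{n+1}\overset{d}{=}G(U_n).\tag{5}$$

Since $\mathbb E[G(u)^2]\le2u^2+2Cu$, each $U_n$ has a finite second moment.

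### Step 1. If $\delta>1$, then $X_t\to+\infty$ almost surely.

By (5) and (1),

$$0\le\mathbb EU_{n+1}-\mathbb EU_n\le1-\delta\,\mathbb P(U_n\ge M).$$

Letting $n\to\infty$ gives $\mathbb P(U=\infty)\le1/\delta<1$. By ergodicity, almost surely $R_x<\infty$ for arbitrarily large $x$. For each such $x$, the walk crosses the edge $\{x,x+1\}$ finitely often. It is unbounded above by (3), so it eventually stays to the right of $x$.

### Step 2. If $\delta>2$, then $\mathbb EU<\infty$.

Since $f_M$ is nondecreasing, (5) and the Lemma give

$$0\le\mathbb Ef_M(U_{n+1})-\mathbb Ef_M(U_n)=\mathbb E\Delta_M(U_n)\le CM-2(\delta-2)\,\mathbb E(U_n-M)_+.$$

So $\mathbb EU_n$ is bounded in $n$, and $\mathbb EU<\infty$ by monotone convergence.

### Step 3. If $\mathbb EU<\infty$, then $\delta>2$.

Now $U$ is almost surely finite, so $U_n=U$ for all large $n$, and (5) gives $G(U)\overset d=U$.

For $a\ge M$, the function $h=f_M-f_a$ satisfies $0\le h(u)\le2au$. Thus $h(G(U))$ and $h(U)$ have the same finite mean. In other words,

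$$\mathbb E\big[\Delta_M(U)-\Delta_a(U)\big]=0.\tag{6}$$

Let $a\to\infty$. For fixed $u$ and $a\ge u$, we have $\Delta_a(u)=\mathbb E[(G(u)-a)_+^2]$, which tends to $0$. The Lemma also gives $|\Delta_a(u)|\le(2|2-\delta|+C)\,u$ for every $a\ge M$. By dominated convergence, (6) yields $\mathbb E\Delta_M(U)=0$. By the Lemma, this says

$$2(\delta-2)\,\mathbb E(U-M)_+=\mathbb E\,r_M(U)>0.$$

Hence $\delta>2$.

### Step 4. Almost surely $X_t/t\to v:=1/(2\,\mathbb EU-1)$, where $1/\infty=0$.

For $0\le x<n$, the walk crosses the edge $\{x,x+1\}$ exactly $2R_x^n-1$ times by time $T_n$. So for $n\ge k\ge1$,

$$T_n\ge\sum_{x=0}^{n-k}\big(2R_x^{x+k}-1\big).$$

The ergodic theorem gives $\liminf_n T_n/n\ge2\,\mathbb EU_k-1$ almost surely. Letting $k\to\infty$, we get $\liminf_n T_n/n\ge2\,\mathbb EU-1$.

If $\mathbb EU<\infty$, then $R_0<\infty$ almost surely, so the walk eventually stays to the right of $0$. The total number $B$ of steps along edges in $(-\infty,0]$ is then finite, and

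$$T_n\le B+\sum_{x=0}^{n-1}(2R_x-1).$$

The ergodic theorem gives the matching upper bound. So whether or not $\mathbb EU$ is finite,

$$T_n/n\to2\,\mathbb EU-1\quad\text{almost surely.}$$

Define $n=n(t)$ by $T_n\le t<T_{n+1}$. Then $n/t\to v$, and

$$n-(t-T_n)\le X_t\le n.$$

If $v>0$, then $T_n/t=(T_n/n)(n/t)\to1$, so these bounds give $X_t/t\to v$. If $v=0$, the upper bound and (3) give $X_t/t\to0$.

By Step 4, the speed exists and is positive exactly when $\mathbb EU<\infty$. By Steps 2 and 3, this happens exactly when $\delta>2$. Together with Step 1, this proves the Theorem. $\blacksquare$
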